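# Complex bounds for real quadratic polynomials by an elementary induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sullivan's complex bounds. Every renormalization of an infinitely renormalizable real quadratic polynomial is quadratic-like onto the round disc of radius 11/10, with modulus at least $\frac1{4\pi}\log\frac{121}{120}$. No assumption on the combinatorics is needed. The proof uses two elementary properties of the square root and one induction. It quotes no real bounds and uses no compactness argument.

## 1. Introduction

Let $f(z)=z^2+c$ with $c\in\mathbb R$. An interval $I=[-b,b]$, $b>0$, is *periodic* of period $q\ge2$ if $I,f(I),\dots,f^{q-1}(I)$ have disjoint interiors, $f^q(I)\subset I$, and $f^q$ fixes an endpoint $\beta$ of $I$. The corresponding *renormalization* is
$$g(z)=f^q(\beta z)/\beta .$$
It is a unimodal map of $[-1,1]$. We call $f$ *infinitely renormalizable* if it has periodic intervals of periods $q_1<q_2<\cdots$.

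A *polynomial-like map* is a proper holomorphic map $U\to V$ of degree at least 2 between topological discs with $U\Subset V$. The annulus $\{1<|z|<R\}$ has modulus $\frac1{2\pi}\log R$.

Sullivan's theorem [S], [MS] says that if $q_{n+1}/q_n\le N$ for all $n$, then all sufficiently deep renormalizations have polynomial-like extensions $U\to V$ of degree 2 with $\operatorname{mod}(V\setminus\overline U)\ge m(N)>0$. We prove the following stronger statement.

**Theorem 1.** *Suppose that all real periodic points of $f$ are repelling. Let $g$ be any renormalization of $f$, and let $V=\{|z|<11/10\}$. There is a Jordan domain $U$ with*
$$[-1,1]\subset U\subset\{|z|<\sqrt{6/5}\}$$
*such that $g:U\to V$ is polynomial-like of degree 2. In particular,*
$$\operatorname{mod}(V\setminus\overline U)\ge\frac1{4\pi}\log\frac{121}{120}.$$

Every infinitely renormalizable $f$ satisfies the hypothesis. Indeed, a real non-repelling cycle is attracting or parabolic, so by Fatou's theorem [M, §§8, 10] the critical orbit would converge to it. But the critical orbit has a limit point in every interval of every cycle of periodic intervals, and so it has infinitely many limit points.

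Thus Theorem 1 gives Sullivan's theorem at every level, with an explicit constant independent of $N$. Fatou's theorem is the only dynamical result quoted in this deduction.

### Previous proofs

Sullivan's proof combines real bounds with his sector lemma. Bounds independent of the combinatorics are due to Levin and van Strien [LS], Graczyk and Świątek [GS], and Lyubich and Yampolsky [LY]; see also [Y]. The simplest proofs I know are the following.

- Lyubich and Yampolsky give a short argument for bounded combinatorics. It takes bounded geometry as an input and follows complex backward orbits through the renormalization levels. A separate lemma then extracts a polynomial-like restriction.
- Levin and van Strien use cross-ratios and a refined smallest interval argument. They use round discs in degree at least 4. In degree 2 they use a Poincaré neighbourhood united with two further discs.
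- Levin [L1] recently gave a soft proof for bounded combinatorics. It takes real bounds as an input, passes to limiting towers, and analyses the boundary of the limiting domain. It then applies a criterion from [L2] for the existence of a polynomial-like restriction.

### What is new

The existence of a universal bound is known, and the contribution here is the proof. To my knowledge, the round range in degree 2 and the explicit constants are also new.

Write $g(z)=h^{-1}(z^2)$. The map $h$ sends the disc with a given real diameter into the disc whose diameter is the image interval. It therefore suffices to bound the two real numbers $h(\pm11/10)$. This disc principle is Sullivan's. Bounding such numbers by cross-ratios, as we do in §4, is the method of [LS].

For the method to work with a round disc, $h$ must extend far enough to the left of $-1$. The new ingredient, Proposition 4, shows that it extends to $-3/2$. Its proof is an induction on cutting times, closed by the inequality $t^2(1-t)\le4/27$. This one induction replaces both the usual real bounds and the analysis of complex orbits near the real axis. Cutting times, and the combinatorial fact in Lemma 3, come from the kneading theory of Hofbauer [H]; see also [B].

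Sections 2–4 prove Theorem 1. Section 5, which is not needed for it, adapts the argument to the Epstein class and to every even degree.

## 2. Inverse branches

Assume that all real periodic points of $f$ are repelling. Then $0$ is not periodic, and the following holds.

**(R)** *For $n\ge1$, neither $f^n$ nor $-f^n$ maps a nondegenerate compact interval monotonically into itself.*

Indeed, if $\pm f^n$ did so on $A$, then $f^n$ would do so on $\pm A$, because $f$ is even. Then $f^{2n}$ would be an increasing self-map of that interval, and would have a fixed point with derivative in $[0,1]$.

For $n\ge1$ put $P_n(y)=\pm f^{n-1}(y+c)$, with the sign chosen so that $P_n'(0)>0$. Then
$$f^n(z)=\pm P_n(z^2),\qquad P_{k+m}(y)=\pm P_k\big(P_m(y)^2\big),\qquad P_n'=\pm2^{n-1}P_1\cdots P_{n-1}.\tag{1}$$

Let $T_n$ be the largest open interval containing $0$ on which $P_1,\dots,P_{n-1}$ have no zeros. Thus $\mathbb R=T_1\supset T_2\supset\cdots$, and $P_n$ is an increasing diffeomorphism from $T_n$ onto an interval $J_n$. Let
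$$h_n:J_n\to T_n$$
be its inverse. We write $h[x,y]=\dfrac{h(x)-h(y)}{x-y}$, with $h[x,x]=h'(x)$. For a compact interval $A$, let $D(A)$ be the closed disc with diameter $A$.

**Lemma 2.** *The map $h=h_n$ has the following properties.*

*(a) For $u<v$ in $J_n$, the function $x\mapsto h[x,v]/h[x,u]$ is nondecreasing on $J_n$.*

*(b) For each compact interval $A\subset J_n$, the map $h$ extends holomorphically to a neighbourhood of $D(A)$, and $h(D(A))\subset D(h(A))$.*

*Proof.* On $T_n$ we have $P_i=\sigma_i\sqrt{\sigma_iP_{i+1}-c}$ for $i<n$, where $\sigma_i$ is the sign of $P_i(0)$. So $h$ is a composition of translations and of the maps $\sqrt x$ (on $x>0$) and $-\sqrt{-x}$ (on $x<0$). Both properties are preserved by composition of increasing maps and by conjugation with $x\mapsto-x$. It therefore suffices to check them for $\sqrt x$.

In (a), the function is $(\sqrt x+\sqrt u)/(\sqrt x+\sqrt v)$, which is increasing.

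For (b), let $A=[s^2,t^2]$ with $0<s<t$, and let $z$ lie in the open first quadrant. Then
$$\arg\frac{z^2-t^2}{z^2-s^2}=\arg\frac{z-t}{z-s}+\arg\frac{z+t}{z+s}<\arg\frac{z-t}{z-s}.$$
So $[s,t]$ subtends a larger angle at $z$ than $A$ does at $z^2$. A nonreal point lies in $D(A)$ exactly when $A$ subtends an angle at least $\pi/2$ there. Together with symmetry in the real axis, this proves (b). ∎

## 3. A real bound

Call $n$ a *cutting time* if $P_n$ vanishes at a positive point of $T_n$. For a cutting time $n$, define positive numbers $\zeta_n,a_n,w_n,\ell_n$ by
$$P_n(\zeta_n^2)=0,\qquad P_n(0)=-a_n,\qquad \sup T_n=w_n^2,\qquad \inf J_n=-\ell_n .$$
The last two may be infinite. Thus $f^n$ is monotone on $[0,w_n)$ and vanishes at $\zeta_n$, and $a_n=|f^n(0)|$. We have
$$\zeta_n<w_n,\qquad \zeta_n<a_n<\ell_n .\tag{2}$$
Only $\zeta_n<a_n$ needs proof. It follows from (R), since $x\mapsto-P_n(x^2)$ maps $[0,\zeta_n]$ monotonically onto $[0,a_n]$.

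We shall use the one-sided Koebe inequality
$$|h_n(-t)|\le\zeta_n^2\,\frac{|1-t/a_n|}{1-t/\ell_n}\qquad(0<t<\ell_n).\tag{3}$$
To prove it, take $u\in J_n$ to the left of both $-t$ and $-a_n$. By Lemma 2(a) and the monotonicity of $h_n$,
$$\frac{h_n[-t,-a_n]}{h_n[0,-a_n]}\le\frac{h_n[-t,u]}{h_n[0,u]}\le\frac{|u|}{|u|-t}.$$
Now substitute $h_n(-a_n)=0$ and $h_n(0)=\zeta_n^2$, and let $u\to-\ell_n$.

**Lemma 3.** *Let $n$ be a cutting time, and let $y$ be an endpoint of $T_n$ with $P_m(y)=0$, where $m<n$. Then $k=n-m$ is a cutting time and $|P_n(y)|=a_k$.*

*Proof.* The function $x\mapsto P_m(x)^2$ maps $T_n$ onto an interval $(0,e)$. By (1), none of $P_1,\dots,P_{k-1}$ vanishes on $(0,e)$, so $(0,e)\subset T_k$. Again by (1), $P_k$ vanishes at $P_m(\zeta_n^2)^2\in(0,e)$, and $|P_n(y)|=|P_k(0)|$. ∎

**Proposition 4.** *For every cutting time $n$, we have $w_n\le\frac23\ell_n$.*

*Proof.* We use induction on $n$. If $T_n$ is unbounded below, as it is for $n=1$, then $\ell_n=\infty$ and there is nothing to prove.

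Otherwise let $y=\inf T_n$, and let $m<n$ be the least index with $P_m(y)=0$. Then $y\in T_m$. So the only zero of $P_m$ in $T_m$ is negative, and $m$ is not a cutting time. Also, $y=\inf T_i$ whenever $m<i\le n$.

Choose $j\in\{1,\dots,m\}$ with $j\equiv n\pmod m$, and let $k$ range over $j,j+m,\dots,n-m$. Apply Lemma 3 successively to $n,n-m,\dots,j+m$. It shows that each $k$ is a cutting time and that
$$\ell_{k+m}=a_k .$$
In particular $j\ne m$, so $j<m$. Put $\zeta=\zeta_j$. We claim that, for each $k$,
$$P_k<-\zeta\quad\text{on }T_{k+m}.\tag{4}$$

First, $P_k$ omits the value $-\zeta$ on $T_{k+m}$. Indeed, by (1), $P_k(x)=-\zeta$ implies $P_{k+j}(x)=0$, and $k+j<k+m$. So it suffices to check the strict inequality at one point of $\overline{T_{k+m}}$. For $k=j$, we have $P_j(0)=-a_j<-\zeta$ by (2). For $k>j$, the claim for $k-m$ gives
$$P_k(y)=-\ell_k=-a_{k-m}=P_{k-m}(0)<-\zeta .$$
This proves (4).

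By (4), $\zeta<a_k$ and $w_{k+m}^2\le h_k(-\zeta)$. Since $a_k=\ell_{k+m}$, inequality (3) gives
$$\frac{w_{k+m}^2}{1-\zeta/\ell_{k+m}}\le\frac{\zeta_k^2}{1-\zeta/\ell_k}.$$
As $\zeta_k<w_k$, these inequalities chain together to give
$$\frac{w_n^2}{1-\zeta/\ell_n}\le\frac{\zeta^2}{1-\zeta/\ell_j}.\tag{5}$$
By (2) and the induction hypothesis, $\zeta/\ell_j\le2/3$. With $t=\zeta/\ell_n\in(0,1)$, we conclude that
$$\Big(\frac{w_n}{\ell_n}\Big)^2\le3t^2(1-t)\le3\cdot\frac4{27}=\frac49 .\qquad∎$$

## 4. Proof of Theorem 1

Let $I=[-b,b]$ be periodic of period $q$. For $0<k<q$, the interval $f^k(I)$ misses $(-b,b)$, so $|P_k|\ge b$ on $[0,b^2]$. Hence $[0,b^2]\subset T_q$, and $g$ is strictly monotone on $[0,1]$. Since $g(0)\le1=g(1)$, it is increasing there, and therefore
$$g(z)=P_q(b^2z^2)/b .$$
By (R), $g(0)<0$. So $q$ is a cutting time.

Every cutting time $k\le q$ has $w_k\ge w_q>b$. Proposition 4 gives $\ell_k>\frac32b$, and then (2) and (3) give
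$$|h_k(-t)|\le\frac{a_k\,|a_k-t|}{1-2t/(3b)}\qquad\big(0<t<\tfrac32b\big).\tag{6}$$

**Step 1: $\sup J_q>\frac54b$.** If $T_q$ is unbounded above, so is $J_q$. Otherwise, Lemma 3 gives $\sup J_q=a_k$ for some cutting time $k<q$. Since $P_k(0)<0$ and $|P_k|\ge b$ on $[0,b^2]$, we have $-a_k<P_k(b^2)\le-b$. By (6),
$$b^2\le h_k(-b)\le3a_k(a_k-b).$$
This forces $a_k>\frac54b$, because $3\cdot\frac54\cdot\frac14<1$.

Now put
$$h(x)=h_q(bx)/b^2,\qquad a=-g(0)\in(0,1],\qquad r=\tfrac{11}{10},\qquad L=\tfrac54 .$$
The map $h$ is defined on a neighbourhood of $[-\frac32,L]$ and has both properties in Lemma 2. It is inverse to $y\mapsto P_q(b^2y)/b$, and
$$h(-a)=0<h(0)<h(1)=1.$$

**Step 2: the left endpoint.** By (6) with $k=q$,
$$|h(-r)|\le\frac{a(r-a)}{1-2r/3}\le\frac{r^2/4}{4/15}=\frac{15}{16}r^2<\frac65 .$$

**Step 3: the right endpoint.** We have $h(L)\le L^2$. Otherwise $g(x)=h^{-1}(x^2)$ would map $[1,L]$ monotonically into itself, contrary to (R). Lemma 2(a), with $u=0$ and $v=1$, gives
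$$\frac{h[r,1]}{h[L,1]}\le\frac{h[r,0]}{h[L,0]}=\frac Lr\cdot\frac{h(r)-h(0)}{h(L)-h(0)}\le\frac Lr\cdot\frac{h(r)}{h(L)} .$$
Rearranging,
$$\frac{1-1/h(r)}{1-1/r}\le\frac{1-1/h(L)}{1-1/L}\le\frac{1-L^{-2}}{1-L^{-1}}=\frac95 .$$
Since $1-1/r=1/11$, we obtain $h(r)\le55/46<6/5$.

**Step 4: the disc.** We have $\overline V=D([-r,r])$. By Lemma 2(b) and Steps 2 and 3, $h$ is holomorphic near $\overline V$ and
$$h(\overline V)\subset D\big([h(-r),h(r)]\big)\subset\{|y|<6/5\}.$$
The identity $P_q(b^2h(x))=bx$ persists by analytic continuation, so $h$ is injective near $\overline V$. Hence $h(V)$ is a Jordan domain, and it contains $h([-a,1])=[0,1]$. It follows that
$$U=\{z:\ z^2\in h(V)\}$$
is a Jordan domain containing $[-1,1]$, and that $g(z)=h^{-1}(z^2)$ maps $U$ properly onto $V$ with degree 2.

Finally, $|z|^2<120/100$ on $\overline U$, while $V=\{|z|^2<121/100\}$. So $V\setminus\overline U$ contains a round annulus of modulus $\frac1{4\pi}\log\frac{121}{120}$ surrounding $\overline U$. ∎

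## 5. The Epstein class and higher degree

Let $d\ge2$ be even. For an open interval $J$, write $\mathbb C_J=(\mathbb C\setminus\mathbb R)\cup J$. Consider self-maps $f(x)=F(x^d)$ of $[-1,1]$ with $f(1)=1$ and $f(0)>-1$. Such a map is in the *Epstein class* if $F^{-1}$ is real and increasing on an open interval $J\supset[-1,1]$ and extends univalently to $\mathbb C_J$. Periodic intervals and renormalizations are defined as before.

**Theorem 5.** *There are constants $b_0,\mu>0$, depending only on $d$, with the following property. Let $f$ be in the Epstein class, with all periodic points in $(-1,1)$ repelling. If $[-b,b]$ is periodic and $b\le b_0$, then the corresponding renormalization has a polynomial-like extension of degree $d$ onto a round disc, with modulus at least $\mu$.*

If $f$ is infinitely renormalizable, the theorem applies to all sufficiently deep levels. Indeed, such a map has negative Schwarzian derivative. Its interior cycles are therefore repelling by Singer's theorem, and its periodic intervals shrink to $0$ because it has no wandering intervals [MS].

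*Proof.* Define $P_n=\pm f^{n-1}\circ F$ on $T_1=F^{-1}((-1,1))$, and take the intervals $T_n$ inside $T_1$. Replace squares by $d$-th powers throughout. The critical points of $P_n$ are still the zeros of $P_1\cdots P_{n-1}$, and (R) holds for intervals in $(-1,1)$.

*Inverse branches.* For $x<y$ in $J_n$, the map $h=h_n$ sends $\mathbb C_{(x,y)}$ univalently into $\mathbb C_{(h(x),h(y))}$. By the Schwarz lemma it does not increase hyperbolic distances. The disc with diameter $(x,y)$ is a hyperbolic neighbourhood of $(x,y)$ of universal radius [S], [MS], so Lemma 2(b) follows.

The hyperbolic distance between points $x'<y'$ of $(x,y)$ is a fixed multiple of
$$\log\frac{(y'-x)(y-x')}{(x'-x)(y-y')}.$$
Letting $x'\to x$ and $y'\to y$ in the Schwarz inequality gives $h[x,y]^2\le h'(x)h'(y)$. This says that $\partial_x\partial_y\log h[x,y]\ge0$, which gives Lemma 2(a).

The proofs of (2), (3), Lemma 3 and (5) are now unchanged. The one new possibility is that an endpoint of $T_n$ is an endpoint of $T_1$. At such a point $|P_n|=1$.

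*The induction.* Put $\rho=(2d+1)/(2d+3)$. In place of Proposition 4, we prove that every cutting time satisfies
$$w_n/\ell_n\le\max\big(\rho,\ \ell_n^{1/(2d)}\big).\tag{7}$$
If $\inf T_n=\inf T_1$, then $\ell_n=1\ge w_n$, and (7) holds. Otherwise (5) reads
$$\Big(\frac{w_n}{\ell_n}\Big)^d\le t^d\,\frac{1-t}{1-s},\qquad\text{where } s=\frac{\zeta}{\ell_j}<t=\frac{\zeta}{\ell_n}<1 .$$
If $t\le\rho$, the right side is at most $\rho^d$.

If $t>\rho$, put $\sigma=\max(s,\rho)<t$. The function $x^{d+1/2}(1-x)$ decreases on $[\rho,1]$, so the right side is at most $\sigma^d(\sigma/t)^{1/2}$. When $\sigma=\rho$, this is at most $\rho^d$. When $\sigma=s>\rho$, the induction hypothesis gives $s^d\le\ell_j^{1/2}$. Since $s/t=\ell_n/\ell_j$, the bound is then at most $\ell_n^{1/2}$. This proves (7).

*The four steps.* Take $b_0=\rho^{2d+1}$. Every cutting time $k\le q$ has $\ell_k>b/\rho$. Otherwise $\ell_k\le\rho^{2d}$, and (7) would give $w_k\le\rho\ell_k\le b$. So (6) becomes
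$$|h_k(-t)|\le\frac{a_k^{d-1}|a_k-t|}{1-\rho t/b}\qquad(0<t<b/\rho).$$

Fix $L\in(1,1/\rho)$ with $L^{d-1}(L-1)<1-\rho$. Step 1 gives $\sup J_q>Lb$. This is immediate in the new case $\sup J_q=1$.

Put $h(x)=h_q(bx)/b^d$. Since $a^{d-1}(r-a)\le r^d/(2d)$, Step 2 gives, for $1<r<L$,
$$|h(-r)|\le\frac{r^d}{2d(1-\rho r)} .$$
At $r=1$ the right side equals $(2d+3)/(4d)<1$. Fix $r\in(1,L)$, depending only on $d$, for which it is still less than 1.

Step 3 gives
$$\frac{1-1/h(r)}{1-1/r}\le\frac{1-L^{-d}}{1-L^{-1}}<\frac{1-r^{-d}}{1-r^{-1}} .$$
Hence $h(r)\le r_1^d$ for some $r_1\in(1,r)$ depending only on $d$.

As in Step 4, $h^{-1}(z^d)$ is polynomial-like of degree $d$ from a domain in $\{|z|<r_1\}$ onto $\{|z|<r\}$. Take $\mu=\frac1{2\pi}\log(r/r_1)$. ∎
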